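\documentclass[a4paper,12pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand\cF{\mathcal{F}}
\newcommand\F{\mathbb{F}}
\newcommand\lm{\lambda}
\newcommand\ad{\mathrm{ad}}
\newcommand\Id{\mathrm{Id}}
\DeclareMathOperator{\Aut}{Aut}

\title{Finiteness of automorphism groups of axial algebras\\ by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Axial algebras are commutative algebras generated by idempotents that obey a fusion law. Gorshkov, M\textsuperscript{c}Inroy, Mudziiri Shumba and Shpectorov showed, using algebraic groups and their Lie algebras, that a finite-dimensional axial algebra has a finite automorphism group when $\frac{1}{2}$ is absent from its fusion law. In this note, we derive their theorem from the identity $(a+b)(a-b)=a-b$ for idempotents $a$ and $b$, together with one determinant and a dimension count. The argument takes place over the given field and also bounds the order of the group.
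\end{abstract}

\section{Introduction}

Axial algebras, introduced by Hall, Rehren and Shpectorov \cite{HRS}, are commutative algebras, not necessarily associative, generated by idempotents called axes. The eigenvalues of multiplication by an axis, and the products of its eigenvectors, are prescribed by a fusion law. Much of the interest in these algebras comes from their symmetries, the best known case being the action of the Monster on the Griess algebra. A recent account of the area can be found in \cite{GS}.

Whether the automorphism group is finite depends on the eigenvalue $\frac{1}{2}$. This eigenvalue occurs in Jordan algebras, where the group is often infinite. In its absence, Gorshkov, M\textsuperscript{c}Inroy, Mudziiri Shumba and Shpectorov obtained the following result, on which their computations of automorphism groups are based.

\begin{theorem}[{\cite[Theorem 3.1]{GMMS}}]\label{main}
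If the fusion law $\cF\subseteq\F$ does not contain $\frac{1}{2}$, where $\F$ is a field with $\operatorname{char}\F\neq 2$, then every finite-dimensional $\cF$-axial algebra $A$ over $\F$ has only finitely many automorphisms.
\end{theorem}

Their proof passes to the algebraic closure of $\F$, regards $\Aut(A)$ as an affine algebraic group, and checks that $A$ has no non-zero derivations. The step from there to finiteness is supplied by the theory of algebraic groups: the Lie algebra of $\Aut(A)$ consists of derivations, its dimension equals that of the group, and a group of dimension zero is finite.

A second route is to show that there are only finitely many axes. The study of idempotents as solutions of the quadratic system $x^2=x$ goes back to Segre; see Krasnov and Tkachev \cite[Sections 2 and 3]{KT}, who show that a solution is non-singular exactly when $\frac{1}{2}$ is not among its eigenvalues. One can then appeal to algebraic geometry, by which non-singular solutions are isolated and an algebraic set has finitely many components, or to B\'ezout's Theorem, which bounds their number by $2^{\dim(A)}$. The elementary proof of this bound due to Wooley \cite{W}, presented for arbitrary fields in \cite{BSVX}, combines a lemma on algebraic dependence with Hensel lifting to power series. Thus both routes rest on a general finiteness theorem, which suggests the following.

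\begin{problem}
Prove Theorem \ref{main} directly from the definitions.
\end{problem}

We do this by attaching to each axis $a$ the polynomial
$$f_a(x)=\det(\ad_{a+x}-\Id).$$
It vanishes at every idempotent other than $a$, but not at $a$. Hence these polynomials are linearly independent, and since their degrees are at most $\dim(A)$, there are finitely many of them. No field extensions, derivations, Noetherian arguments or results from algebraic geometry are involved.

Both ingredients have a history. The polynomial $f_a$ is a B\'ezoutian determinant of the system $x^2=x$, and it is classical that such a determinant vanishes at a pair of distinct solutions and equals the Jacobian on the diagonal (see, for example, \cite{BCRS}). Bounding a set by assigning linearly independent polynomials to its points is a standard method in combinatorics, used by Koornwinder \cite{K} and developed at length in \cite{BF}. Our contribution is the observation that these two ideas together prove Theorem \ref{main}; we are not aware of an earlier proof along these lines.

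The note has three further sections. Section \ref{background} fixes the terminology, and Section \ref{finiteness} contains the whole proof, followed by a bound on $|\Aut(A)|$. In Section \ref{number}, which is not needed for Theorem \ref{main}, we recover the sharp bound $2^{\dim(A)}$ from the same polynomials.

\section{Axial algebras}\label{background}

Throughout, $A$ is a commutative algebra of finite dimension $n$ over a field $\F$. We assume neither associativity nor the existence of an identity element. For $a\in A$, we write $\ad_a$ for the linear map $u\mapsto au$ on $A$, and $A_\lm(a)$ for its $\lm$-eigenspace.

A \emph{fusion law} consists of a set $\cF\subseteq\F$ and a subset $\lm\star\mu\subseteq\cF$ for each pair $\lm,\mu\in\cF$. An idempotent $a\neq 0$ is an \emph{axis} if
$$A=\bigoplus_{\lm\in\cF}A_\lm(a)\qquad\text{and}\qquad A_\lm(a)A_\mu(a)\subseteq\bigoplus_{\nu\in\lm\star\mu}A_\nu(a)\quad\text{for all }\lm,\mu\in\cF.$$
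The algebra $A$ is \emph{$\cF$-axial} if it is generated by axes. The generating axes are often required to be \emph{primitive}, meaning that $\dim A_1(a)=1$, but we will not need this.

\begin{definition}
An idempotent $a\in A$ is \emph{regular} if $2\ad_a-\Id$ is invertible. We denote the set of all regular idempotents of $A$ by $R$.
\end{definition}

When $\operatorname{char}\F\neq 2$, regularity just says that $\frac{1}{2}$ is not an eigenvalue of $\ad_a$.

\section{Finiteness}\label{finiteness}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\frac{1}{2}\notin\cF$, every axis is regular, and so $R$ generates $A$. Automorphisms of $A$ permute $R$, and only the identity fixes all elements of a generating set. Hence it suffices to show that $R$ is finite.

Fix a basis $u_1,\ldots,u_n$ of $A$ and write $x=x_1u_1+\cdots+x_nu_n$. For $a\in R$, put
$$f_a(x)=\det(\ad_{a+x}-\Id)\in\F[x_1,\ldots,x_n].$$
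This is the determinant of an $n\times n$ matrix whose entries have degree at most $1$, so $\deg f_a\leq n$.

By regularity, $f_a(a)=\det(2\ad_a-\Id)\neq 0$. On the other hand, if $b\in R$ and $b\neq a$, then commutativity gives
$$(a+b)(a-b)=a^2-b^2=a-b.$$
Thus $\ad_{a+b}-\Id$ kills the non-zero vector $a-b$, and so $f_a(b)=0$.

It follows that the $f_a$ are linearly independent: evaluating a relation $\sum_a c_af_a=0$ at $b\in R$ leaves $c_bf_b(b)=0$, whence $c_b=0$. The polynomials of degree at most $n$ in $n$ variables form a space of dimension $\binom{2n}{n}$, and therefore $|R|\leq\binom{2n}{n}$.
\end{proof}

The characteristic and the fusion law entered only in the first sentence of the proof, to ensure that $R$ generates $A$. So we have in fact established a more general and quantitative statement.

\begin{corollary}\label{bound}
A commutative algebra $A$ of dimension $n$ over any field has at most $\binom{2n}{n}$ regular idempotents. If $A$ is generated by regular idempotents, then it is generated by $k\leq n$ of them, and for any such $k$,
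$$|\Aut(A)|\leq\binom{2n}{n}^{k}.$$
\end{corollary}

\begin{proof}
The first claim was shown above. A maximal linearly independent subset of a generating set still generates $A$, so $k\leq n$ generators suffice. An automorphism is determined by the images of these generators, and each image lies in $R$.
\end{proof}

In characteristic $2$, the map $2\ad_a-\Id$ equals $-\Id$, so all idempotents are regular. This settles the case left out of Theorem \ref{main}.

\begin{corollary}
Over a field of characteristic $2$, every finite-dimensional commutative algebra generated by idempotents has a finite automorphism group.
\end{corollary}

\section{The number of regular idempotents}\label{number}

Let us first look at an example. In $A=\F^n$ with the coordinatewise product, $R=\{0,1\}^n$ and
$$f_a(x)=\prod_{i=1}^n(a_i+x_i-1).$$
Up to sign, these are the Lagrange interpolation polynomials for the vertices of the cube. Here $|R|=2^n$, which is known to be the largest possible value by B\'ezout's Theorem. We finish by deriving this upper bound from the polynomials $f_a$. The asymptotic dimension count is in the spirit of \cite{W,BSVX}, but no lifting of solutions is required.

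\begin{proposition}\label{sharp}
We have $|R|\leq 2^n$. Consequently, $\binom{2n}{n}$ can be replaced by $2^n$ throughout Corollary \ref{bound}.
\end{proposition}

\begin{proof}
Let $q=(q_1,\ldots,q_n)$ be the coordinates of $x^2-x$, so that $\deg q_i\leq 2$. We claim that if the polynomials $g_a\in\F[y_1,\ldots,y_n]$, $a\in R$, are not all zero, then
$$s:=\sum_{a\in R}f_a\cdot g_a(q)\neq 0.$$
Let $m$ be the least degree of a monomial occurring in any $g_a$, and choose $b\in R$ such that the homogeneous part $h$ of $g_b$ of degree $m$ is non-zero. Substitute $x=b+z$ and expand in the coordinates of $z$. Then $x^2-x=Jz+z^2$, where $J=2\ad_b-\Id$. Hence no $g_a(q)$ has terms of degree less than $m$, and the part of $g_b(q)$ of degree $m$ is $h(Jz)$. The constant term of $f_a(b+z)$ is $f_a(b)$, which is zero for $a\neq b$. So the part of $s$ of degree $m$ is $f_b(b)h(Jz)$. This is non-zero, because $f_b(b)\neq 0$ and $J$ is invertible, and the claim is proved.

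Thus the linear map $(g_a)_{a\in R}\mapsto s$ is injective. If all $g_a$ have degree at most $d$, then $\deg s\leq 2d+n$. Comparing dimensions, we obtain
$$|R|\leq\binom{2d+2n}{n}\Big/\binom{d+n}{n}=\prod_{i=1}^n\frac{2d+n+i}{d+i}$$
for every $d\geq 0$. The right-hand side tends to $2^n$ as $d\to\infty$.
\end{proof}

\end{document}
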